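# The remainder structure of a path, with applications to parallel dominators

Claude

*Autonomous unpublished manuscript*

## Abstract

In a directed graph with root $s$, a node $x$ *dominates* a node $v$ if every $s$-$v$ path contains $x$. The dominator tree records this relation. It is the standard route to the cut arcs, cut nodes and 2-edge-connected components of a directed graph, and it can be computed sequentially in linear time. In parallel, reachability and strongly connected components can be computed with near-linear work and polynomially sublinear depth. To our knowledge, no such algorithm was known for dominators.

We close this gap. We adapt the *remainder structure*, which Cairo et al. defined for cut paths, to an arbitrary path from the root. It determines all dominators on that path and can be computed with $O(\log n)$ reachability queries. From this we derive that computing dominator trees is *equivalent* to reachability, up to polylogarithmic factors in both work and depth. In particular, dominator trees can be computed with $\tilde O(m)$ work and $n^{1/2+o(1)}$ depth in graphs with $n$ nodes and $m$ arcs, and with polylogarithmic depth in planar graphs.

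We obtain the same general bounds for cut arcs, cut nodes, 2-edge-connected components, and an oracle for strong connectivity under one failure. We also obtain them for low-high orders, which certify a dominator tree and yield two independent spanning trees.

## 1 Introduction

### 1.1 Motivation

Dominators describe what becomes unreachable when one node fails. They are a basic tool in compilers, and the linear-time algorithms for cut arcs and cut nodes [11], 2-edge-connected components [8] and connectivity under one failure [9] all build on them. The classical near-linear and linear-time algorithms for dominators [1, 15] process the nodes one by one in an order given by depth-first search.

For a long time, fast parallel algorithms for directed graphs had to compute a transitive closure, which takes at least quadratic work even in sparse graphs. This is known as the *transitive-closure bottleneck* [14]. Fineman [7] overcame it for reachability, with $\tilde O(m)$ work and $\tilde O(n^{2/3})$ depth, and the depth has since been improved [2, 13]. Strongly connected components (SCCs) follow by a reduction of Schudy [19].

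Dominators did not follow. Their definition asks for reachability in $n$ different graphs, one for each deleted node, and solving these separately takes $\Omega(mn)$ work. This leaves a natural question:

> *Can dominators, and with them the 2-connectivity structure of a directed graph, be computed with near-linear work and polynomially sublinear depth?*

We answer it affirmatively. In fact, dominators are no harder to parallelise than a single graph traversal.

### 1.2 Overview of the remainder structure

A *flow graph* is a directed graph $G=(V,E)$ with a root $s$ that reaches every node. We write $D(x)$ for the set of nodes dominated by $x$, including $x$. The other dominators of a node are its *proper* dominators.

A *query* takes a directed graph and a set of sources, and returns the nodes reachable from the sources. We say that a problem is *solved with $q$ queries* if a CRCW PRAM algorithm solves it under two conditions:

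- it makes $q$ queries, each on a graph with $O(n)$ nodes and $O(m)$ arcs;
- apart from these, it uses $\tilde O(m)$ work and polylogarithmic depth.

Queries on disjoint graphs can be merged into one.

Our starting point is the work of Cairo et al. [4] on *cut paths*, which are paths contained in all walks between some two nodes. They study a path through its *restricted reachabilities*, the sets reached from one end when an arc at the other end is forbidden. Two facts drive their results. First, such a set has a *bottleneck*, a single place where it can be left or entered. Second, the sets are *nested* along a cut path, so that all of them together cost only one traversal.

We use both facts for an arbitrary path $P=(p_0,\dots,p_k)$ with $p_0=s$. For each node, we record the first and the last node of $P$ that reach it without passing through $P$ again. These two indices encode two nested families of restricted reachabilities. Nestedness lets us replace the sequential traversal by bisection. Combining the two families gives sets with a bottleneck, and the maximal such sets are exactly the sets $D(p_i)$.

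For example, take $P=(p_0,\dots,p_4)$, the extra arcs $(p_0,p_4)$ and $(p_4,p_3)$, and a node $v$ with arcs from $p_1$ and $p_2$. Then $D(p_1)=\{p_1,p_2,v\}$. The first index of $p_4$ shows that $p_1$ can be avoided on the way to $p_4$. The last index of $p_3$ shows that this also holds for $p_3$.

**Theorem 1 (Dominators on a path).** *Let $P$ be a path starting in $s$. With $O(\log n)$ queries on subgraphs of $G$, one can deterministically find, for every $v\ne s$, the last node of $P$ that properly dominates $v$.*

### 1.3 Applications of the remainder structure

**Background.** The dominators of a node are totally ordered by domination. The last proper dominator $d(v)$ of $v$ is its parent in the *dominator tree*.

In a strongly connected graph, a *cut arc* or *cut node* is one whose deletion destroys strong connectivity. Two nodes are *2-edge-connected* if they remain strongly connected after the deletion of any one arc. The classes of this relation are the *2-edge-connected components*.

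A *low-high order* [10] is a preorder of the dominator tree in which every $v\neq s$ satisfies one of two conditions:

- $(d(v),v)$ is an arc; or
- there are arcs $(u,v)$ and $(w,v)$ with $u<v<w$ and $w\notin D(v)$.

Georgiadis and Tarjan [10] show that such an order certifies the dominator tree. They also show that a local choice of two incoming arcs per node then gives two *independent* (or *divergent*) spanning trees, whose paths to any node $v$ share only the dominators of $v$.

**Dominator-related previous works.** Algorithms of polylogarithmic depth are known for dominators in acyclic graphs [17] and reducible graphs [18], and for the flat case of low-high orders, called directed $s$-$t$ numberings [6]. They rely on transitive closure or matrix computations, and so need at least quadratic work. The closest result in spirit is Schudy's reduction from SCCs to reachability [19].

Besides [4], we borrow several ideas. Baswana, Choudhary and Roditty [3] use the first and last nodes of a path that are connected to a given node, together with bisection, to compute SCCs under failures. Cen et al. [5] recurse on a spanning tree, merging everything outside a subtree into the root, to find minimum cuts. Our first indices are related to the semidominators of [15]. Further borrowed steps are credited where they occur.

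**Our results.** Applying Theorem 1 to a centroid path of a spanning tree, and recursing on the remaining subtrees, gives our main result.

**Theorem 2 (Dominator trees).** *Given a spanning out-tree rooted in $s$, the dominator tree can be computed deterministically with $O(\log^2 n)$ queries. Without such a tree, $O(\log^4 n)$ queries suffice with high probability. All these queries are on subgraphs of $G$ or its reverse. Conversely, a query can be answered by computing one dominator tree.*

The sequential oracle for single failures [9] also uses loop-nesting forests, which are defined through depth-first search. We replace them by a hierarchy of SCCs that depends only on depths in the dominator tree.

**Theorem 3 (Single failures).** *For a strongly connected graph, polylogarithmically many queries suffice with high probability to compute:*

1. *all cut arcs and cut nodes;*
2. *the 2-edge-connected components;*
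3. *a data structure of size $\tilde O(n)$ that, given two nodes, does either of the following in $O(\log n)$ sequential time: decide whether they remain strongly connected after the deletion of a given node or arc; or find a third node whose deletion separates them, if there is one.*

Nested restricted reachabilities also let us split a graph into two balanced parts that grow from different roots. This leads to our last reduction.

**Theorem 4 (Low-high orders).** *A low-high order of a flow graph can be computed with polylogarithmically many queries, with high probability.*

We combine these reductions with three known results. With high probability, a query can be answered with $\tilde O(m)$ work and depth $n^{1/2+o(1)}$ [13]. It can also be answered with $\tilde O(m)$ work and depth $(n^{\omega+o(1)}/m)^{1/(2\omega-2)}$ [2], where $\omega$ is the matrix multiplication exponent. On planar graphs, it can be answered in polylogarithmic time with linearly many processors [14]. Padding each query with a disjoint copy of $G$ ensures that it has $\Theta(m)$ arcs, so we get the following.

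**Corollary 5 (Work and depth).** *With high probability, all objects in Theorems 2–4 can be computed with $\tilde O(m)$ work and depth*
$$\bigl(n^{\omega+o(1)}/m\bigr)^{1/(2\omega-2)}\;\le\; n^{1/2+o(1)}.$$
*Dominator trees of planar flow graphs can be computed with $\tilde O(n)$ work and polylogarithmic depth.*

**Notation.** Input graphs have no self-loops or parallel arcs, and $m\ge n-1$. Paths do not repeat nodes, while walks may. Every node of a tree is its own ancestor and descendant. We write $[i,j)=\{i,\dots,j-1\}$. A set $X$ is *spanned from* $x\in X$ if $x$ reaches all of $X$ inside the subgraph induced by $X$.

We freely use standard routines with near-linear work and polylogarithmic depth [12]. These are sorting, pointer jumping, preorders, subtree sizes, ancestor tables, range minima and maximum spanning trees. We also use the following result.

**Fact 6 (Schudy [19]).** *With high probability, the SCCs of a graph can be computed with $O(\log^2 n)$ queries on subgraphs of that graph or its reverse.*

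## 2 Paths and their remainder structure

Throughout this section, $G$ is a flow graph and $P=(p_0,\dots,p_k)$ is a path with $p_0=s$.

### 2.1 Restricted reachabilities

**Definition 7.** A *bypass* from $p_i$ to a node $v$ is a $p_i$-$v$ walk with at least one arc and no inner node on $P$. For $v\ne s$, let $I(v)$ be the set of indices $i$ with a bypass from $p_i$ to $v$. Put
$$\mathrm{lo}(v)=\min I(v),\qquad \mathrm{hi}(v)=\max I(v).$$
The *restricted reachabilities* of $P$ are the sets $\{v\notin P:\mathrm{lo}(v)\le i\}$ and $\{v\notin P:\mathrm{hi}(v)\ge i\}$, for $0\le i\le k$.

The set $I(v)$ is nonempty, since every $s$-$v$ path ends with a bypass. The first family of sets grows with $i$ and the second shrinks, so both can be found by bisection.

**Lemma 8 (Bisection property).** *All values $\mathrm{lo}(v)$ and $\mathrm{hi}(v)$ can be computed with $O(\log n)$ queries on subgraphs of $G-V(P)$.*

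*Proof.* Label each node outside $P$ with the least index of an in-neighbour on $P$, or with $\infty$ if it has none. For $v\notin P$, the value $\mathrm{lo}(v)$ is the least label of a node that reaches $v$ in $G-V(P)$. Call a path to $v$ from a node with this label *optimal*.

We maintain disjoint instances $(H,[a,b])$. In each of them, every node $v$ of $H$ has $\mathrm{lo}(v)\in[a,b]$ and an optimal path inside $H$. We start with $(G-V(P),[0,k])$.

If $a<b$, let $c=\lfloor(a+b)/2\rfloor$. Query $H$ with the nodes of label at most $c$ as sources. The reached set $R$ consists exactly of the nodes of $H$ with $\mathrm{lo}(v)\le c$. An optimal path in $H$ to a node of $R$ starts in a source, so it lies in $R$. A path in $H$ to a node outside $R$ cannot meet $R$. Hence $(H[R],[a,c])$ and $(H-R,[c+1,b])$ are again instances.

Each round takes one merged query, and after $O(\log n)$ rounds all ranges are single values. Finally, $\mathrm{lo}(p_j)$ is the minimum over the in-neighbours $u$ of $p_j$ of the index of $u$ if $u\in P$, and of $\mathrm{lo}(u)$ otherwise. The values $\mathrm{hi}(v)$ are computed symmetrically. ∎

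### 2.2 The remainder structure

**Definition 9.** For $0\le i<j\le k+1$, the pair $(i,j)$ is *sealed* if $I(p_h)\subseteq[i,j)$ for all $h$ with $i<h<j$. Its *remainder* is
$$X(i,j)=\{p_i,\dots,p_{j-1}\}\cup\{v\notin P: I(v)\subseteq[i,j)\}.$$
Let $\mathrm{end}(i)$ be the largest $j$ for which $(i,j)$ is sealed. The *remainder structure* of $P$ consists of the three tables $\mathrm{lo}$, $\mathrm{hi}$ and $\mathrm{end}$.

The pair $(i,i+1)$ is always sealed, so $\mathrm{end}(i)$ exists. Whether $I(v)\subseteq[i,j)$ depends only on $\mathrm{lo}(v)$ and $\mathrm{hi}(v)$.

**Lemma 10 (Bottleneck property).** *If $(i,j)$ is sealed, then every arc entering $X(i,j)$ has head $p_i$.*

*Proof.* Let $(u,v)$ be an arc with $v\in X(i,j)\setminus\{p_i\}$. Then $I(v)\subseteq[i,j)$. If $u=p_h$, then $h\in I(v)$. If $u\notin P$, then every bypass to $u$ extends to $v$, so $I(u)\subseteq I(v)$. In both cases $u\in X(i,j)$. ∎

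**Lemma 11 (Interval property).** *For every $i$, it holds that $D(p_i)=X(i,\mathrm{end}(i))$.*

*Proof.* Either $s=p_i$ or $s\notin X(i,\mathrm{end}(i))$. So Lemma 10 gives $X(i,\mathrm{end}(i))\subseteq D(p_i)$.

For the converse, $p_i$ dominates no earlier node of $P$. If it does not dominate some later node $p_h$, then it dominates no node after $p_h$ either, because we can continue along $P$. Hence the nodes of $P$ in $D(p_i)$ are $p_i,\dots,p_{j-1}$ for some $j>i$.

Let $v\in D(p_i)\setminus\{p_i\}$ and $h\in I(v)$. If $p_h\notin D(p_i)$, then an $s$-$p_h$ path avoiding $p_i$, followed by a bypass, reaches $v$ without $p_i$. This is impossible, so $I(v)\subseteq[i,j)$.

It follows that $(i,j)$ is sealed and that $D(p_i)\subseteq X(i,j)\subseteq X(i,\mathrm{end}(i))$. ∎

**Theorem 1 (Dominators on a path, restated).** *With $O(\log n)$ queries on subgraphs of $G$, one can deterministically find, for every $v\ne s$, the last node of $P$ that properly dominates $v$.*

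*Proof.* Compute $\mathrm{lo}$ and $\mathrm{hi}$ by Lemma 8, and define
$$
\begin{aligned}
f(i)&=\min\bigl(\{h: i<h\le k,\ \mathrm{lo}(p_h)<i\}\cup\{k+1\}\bigr),\\
g(j)&=\max\bigl(\{h: 1\le h<j,\ \mathrm{hi}(p_h)\ge j\}\cup\{0\}\bigr).
\end{aligned}
$$
The pair $(i,j)$ is sealed if and only if $j\le f(i)$ and $g(j)\le i$. So $\mathrm{end}(i)$ is the largest $j\le f(i)$ with $g(j)\le i$.

By Lemma 11, the required node is $p_i$ for the following index $i$:

- for $v\notin P$, the largest $i\le\mathrm{lo}(v)$ with $\mathrm{end}(i)>\mathrm{hi}(v)$;
- for $v=p_j$, the largest $i<j$ with $\mathrm{end}(i)>j$.

Such an index exists because $\mathrm{end}(0)=k+1$.

Each of these values is the nearest position, to the left or right of a given one, at which an array crosses a given threshold. One processor finds it in $O(\log n)$ time by binary search with range minima or maxima. We compute in turn $f$ and $g$, then $\mathrm{end}$, then the answers, each time for all arguments in parallel. ∎

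## 3 Dominator trees and single failures

**Computing the dominator tree.** Let $T$ be a spanning out-tree rooted in $s$. Every dominator of a node is one of its ancestors in $T$.

Let $W$ be the set of $T$-descendants of some node other than $s$. Form the flow graph $G_W$ from $G[W]$ by adding a root $\rho$, with an arc to each node of $W$ that has an in-neighbour outside $W$. Attaching $T[W]$ to $\rho$ gives a spanning out-tree $T_W$ of $G_W$.

**Lemma 12 (Subtree property).** *For $x,v\in W$, the node $x$ dominates $v$ in $G$ if and only if it does so in $G_W$.*

*Proof.* Take an $s$-$v$ path in $G$ that avoids $x$. Replacing everything up to its last node outside $W$ by $\rho$ gives a $\rho$-$v$ path in $G_W$ that avoids $x$.

Conversely, take a $\rho$-$v$ path that avoids $x$. Its first arc comes from an arc $(u,w)$ of $G$ with $u\notin W$. The $T$-path to $u$ avoids $W$, so it can replace $\rho$. ∎

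**Algorithm 1: Dominators$(G,s,T)$**

1. Let $N$ be the number of nodes other than $s$. If $N=0$, return.
2. Let $P$ consist of $s$ and all nodes with more than $N/2$ descendants in $T$.
3. For every $v\ne s$, compute its last proper dominator $\pi(v)$ on $P$, using Theorem 1.
4. For every $v\in P$ with $v\neq s$, set $d(v)=\pi(v)$.
5. For the node set $W$ of each component of $T-V(P)$, in parallel:
   - compute $d_W=\text{Dominators}(G_W,\rho,T_W)$;
   - for $v\in W$, set $d(v)=\pi(v)$ if $d_W(v)=\rho$, and $d(v)=d_W(v)$ otherwise.

To get the initial tree, we need slightly more than a query. A *search* returns an out-forest that is rooted at the given sources and spans all reachable nodes. The next lemma is proved in Appendix A.

**Lemma 13 (Spanning forests).** *With high probability, a search can be performed with $O(\log^4 n)$ queries on subgraphs of the given graph or its reverse.*

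**Theorem 2 (Dominator trees, restated).** *The dominator tree can be computed deterministically with $O(\log^2 n)$ queries given a spanning out-tree, and with high probability with $O(\log^4 n)$ queries otherwise. All queries are on subgraphs of $G$ or its reverse. Conversely, a query can be answered by computing one dominator tree.*

*Proof.* Two disjoint subtrees cannot both have more than $N/2$ nodes. So $P$ in Algorithm 1 is a path from $s$, and each set $W$ has at most $N/2$ nodes.

All dominators of a node of $P$ lie on $P$, so line 4 is correct. The dominators of $v\in W$ lie in $V(P)\cup W$. They appear on the $T$-path to $v$ in their order of domination, with those in $W$ last. Hence line 5 is correct by Lemma 12 and induction.

The recursion has $O(\log n)$ levels. The sets $W$ on one level are disjoint, and each arc of $G$ contributes only to the instance that contains its head. So each level has $O(n)$ nodes and $O(m)$ arcs in total. The queries of Lemma 8 avoid the added roots, so they merge into queries on subgraphs of $G$. This gives $O(\log^2 n)$ queries, and Lemma 13 supplies $T$ if it is not given.

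For the converse, take a graph with a source set $S$. Add a root $\rho$ and a node $z$. Add arcs from $\rho$ to $z$ and to all of $S$, and from $z$ to every original node. An original node is reachable from $S$ if and only if $z$ does not dominate it. ∎

**Single failures.** Now let $G$ be strongly connected, and fix any root $s$. A *failure* $\varphi$ is a node or an arc. Let $U(\varphi)$ be the set of nodes of $G-\varphi$ that are not reachable from $s$ in $G-\varphi$. If $\varphi=s$, these are all remaining nodes.

An arc $(y,z)$ is a *bridge* if it lies on all $s$-$z$ paths. Equivalently, it is the only arc into $z$ from outside $D(z)$. In that case $y=d(z)$. Writing $\mathrm{depth}$ for depth in the dominator tree, we have three cases:

- for a node $x$, $U(x)=D(x)\setminus\{x\}$, and we put $t(x)=\mathrm{depth}(x)+1$;
- for a bridge $\varphi=(y,z)$, $U(\varphi)=D(z)$, and we put $t(\varphi)=\mathrm{depth}(z)$;
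- for any other arc, $U(\varphi)=\emptyset$.

Let $G_t$ be the subgraph induced by the nodes of depth at least $t$, and let $K_t(v)$ be the SCC of $v$ in $G_t$. Note that $K_{t+1}(v)\subseteq K_t(v)$ whenever both are defined. The following lemma takes the place of the loop-nesting characterisation in [9].

**Lemma 14 (Depth property).** *If $v\in U(\varphi)$, then the SCC of $v$ in $G-\varphi$ is $K_{t(\varphi)}(v)$.*

*Proof.* Every node that reaches $v$ in $G-\varphi$ lies in $U(\varphi)$, and so in $G_{t(\varphi)}$. Thus the SCC of $v$ in $G-\varphi$ is contained in $K_{t(\varphi)}(v)$. The other inclusion holds because $G_{t(\varphi)}$ is a subgraph of $G-\varphi$. ∎

The sets $K_t(v)$ can be computed by Tarjan's bisection for hierarchies of SCCs [20]. We give the details in Appendix B.

**Lemma 15 (Hierarchy of components).** *With polylogarithmically many queries and with high probability, one can build a table of size $\tilde O(n)$ with the following property. Given $v$ and $t\le\mathrm{depth}(v)$, it returns in $O(\log n)$ time a node of $K_t(v)$ that depends only on $t$ and the set $K_t(v)$.*

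**Theorem 3 (Single failures, restated).** *With high probability, polylogarithmically many queries suffice to compute all cut arcs and cut nodes, the 2-edge-connected components, and the data structure of item 3.*

*Proof.* Apply Theorem 2 and Lemma 15 to $G$ and to its reverse. We mark objects of the reverse graph with a superscript $R$. The bridges are found by inspecting the incoming arcs of each node.

*Cut arcs and cut nodes.* As observed in [11], a failure $\varphi\ne s$ destroys strong connectivity if and only if $U(\varphi)\cup U^R(\varphi)\neq\emptyset$. For $\varphi=s$, we compute the SCCs of $G-s$.

*A given failure.* Let $u$ and $v$ be nodes of $G-\varphi$. If neither lies in $U(\varphi)\cup U^R(\varphi)$, then both are strongly connected to $s$. Otherwise, by symmetry, assume $u\in U(\varphi)$. By Lemma 14, the two nodes are strongly connected if and only if $v\in K_{t(\varphi)}(u)$. All these tests take $O(\log n)$ time.

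*A separating node.* Suppose that deleting $x\notin\{u,v\}$ separates $u$ and $v$. By symmetry, assume $u\in U(x)$. Then $v\notin K_{t(x)}(u)$.

- If $d(u)\ne v$, then $t(d(u))\ge t(x)$, so $d(u)$ also separates them.
- If $d(u)=v$, then $v\in U(x)$ and $d(v)\neq u$. The same argument, with $u$ and $v$ exchanged, shows that $d(v)$ separates them.

So it suffices to test those of $d(u),d(v),d^R(u),d^R(v)$ that exist and differ from $u$ and $v$.

*Components.* Let $z(v)$ be the deepest dominator of $v$ that is the head of a bridge, or $s$ if there is none. Give $v$ the label
$$\bigl(z(v),\,K_{\mathrm{depth}(z(v))}(v)\bigr),$$
and give it a second such label in the reverse graph. We claim that $u$ and $v$ are 2-edge-connected if and only if both labels agree.

If they are 2-edge-connected, then for each bridge $\varphi$ the set $U(\varphi)$ contains both or neither of them. So $z(u)=z(v)$. The second entries agree by Lemma 14 if this node is not $s$, and trivially otherwise. The same holds in the reverse graph.

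Conversely, let the labels agree, and let $\varphi$ be an arc. If one of the nodes lies in $U(\varphi)$, then both do, and $t(\varphi)\le\mathrm{depth}(z(u))$. By Lemma 14 they are strongly connected in $G-\varphi$. The case of $U^R(\varphi)$ is symmetric. In the remaining case, both nodes are strongly connected to $s$.

Sorting the nodes by their labels therefore gives the components. ∎

## 4 Parallel computation of low-high orders

We first reduce the problem to ordering siblings in the dominator tree. We then order them by repeatedly splitting them into two balanced parts.

**Definition 16.** A graph $H$ with two *roots* $\alpha$ and $\beta$ is *two-rooted* if:

- no arc enters a root; and
- for every node $z$, each non-root node $v\ne z$ is reachable in $H-z$ from a root other than $z$.

The non-root nodes are called *inner*. A *good order* of $H$ starts with $\alpha$, ends with $\beta$, and gives every inner node both an earlier and a later in-neighbour.

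The following reduction uses the derived graphs of [10]. Its proof is in Appendix B.

**Lemma 17 (Reduction to siblings).** *Given the dominator tree, one can construct two-rooted graphs with $O(n)$ nodes and $O(m)$ arcs in total, such that good orders of these graphs yield a low-high order of $G$. Neither step needs any queries.*

The main step is a parallel, approximately balanced version of the two-part case of Lovász's partition theorem for directed graphs [16].

**Lemma 18 (Balanced partition).** *Let $H$ be two-rooted with $N\ge2$ inner nodes. With $O(\log n)$ queries and $O(1)$ searches, one can partition its nodes into a set spanned from $\alpha$ and a set spanned from $\beta$, each with at most $5N/6$ inner nodes.*

*Proof.* Write $\|X\|$ for the number of inner nodes in $X$.

*The path.* A search from $\beta$ gives an out-tree $T$ that spans $H-\alpha$. Let $P=(p_0,\dots,p_k)$, with $p_0=\beta$, consist of the nodes whose subtree has more than $N/2$ inner nodes. For $v\ne\alpha$, let $\mathrm{foot}(v)$ be the largest $l$ such that $p_l$ is an ancestor of $v$.

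*The restricted reachabilities.* Put $p_{-1}=\alpha$ and $S_{-1}=\emptyset$. For $0\le i\le k$, let $S_i$ be the set of nodes reachable from the roots in $H-\{p_i,\dots,p_k\}$. These sets are nested. Since $H$ is two-rooted, $\|S_k\|\ge N-1\ge N/3$. So binary search finds an index $i$ with $-1\le i<k$ and
$$\|S_i\|<N/3\le\|S_{i+1}\|.$$
Among $p_0,\dots,p_k$, the set $S_i$ contains exactly those with index less than $i$. It also contains every node outside $P$ that has an in-neighbour in $S_i$. This implies:

> $(\ast)$ If $v\notin S_i$ and $v\ne\alpha$, then $\mathrm{foot}(v)\ge i$, and the $T$-path from $p_{\mathrm{foot}(v)}$ to $v$ avoids $S_i$.

*Two disjoint paths.* We find disjoint paths $Q_1$ and $Q_2$ that start in different roots. The path $Q_1$ ends in $p_i$, the path $Q_2$ ends in some $p_j$ with $j>i$, and all their other nodes lie in $S_i$.

If $i=-1$, take the single-node paths $\alpha$ and $\beta$, with $j=0$.

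Otherwise, let $Y=\{p_i,\dots,p_k\}$. Since $|Y|\ge2$ and $H$ is two-rooted, no single node meets all paths from the roots to $Y$. Consider the network with unit node capacities, in which the arcs with tail in $Y$ are deleted and $Y$ is joined to a sink. By Menger's theorem, the flow along $(p_0,\dots,p_i)$ has an augmenting path. One search in the node-split residual graph finds it. Augmenting leaves the arc from $p_i$ to the sink saturated, so the new flow contains the required paths. We extract them by pointer jumping.

Now search $H[S_i]$, with the nodes of $Q_1$ and $Q_2$ that lie in $S_i$ as sources. This partitions $S_i$ into sets $F_1$ and $F_2$, where $F_h$ consists of the trees rooted on $Q_h$.

*Case 1: $\|F_2\|\ge N/6$.* Here $i\ge0$, so $\alpha\in S_i$. Take $F_2$ and its complement. The set $F_2$ is spanned from the start of $Q_2$. By $(\ast)$, the nodes outside $S_i$ are spanned from $p_i$. So the complement of $F_2$ is spanned from the start of $Q_1$. Since $N/6\le\|F_2\|<N/3$, the partition is balanced.

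*Case 2: $\|F_2\|<N/6$.* Define
$$X_0=F_1\cup\{p_i\}\cup\{v\notin S_i\cup\{\alpha\}:\mathrm{foot}(v)<j\}.$$
By $(\ast)$, this set is spanned from the start of $Q_1$. The nodes of $X_0\setminus F_1$ lie outside the subtree of $p_k$. Hence $\|X_0\|<N/3+N/2=5N/6$.

By the definition of the sets $S_i$, the set $S_{i+1}\setminus S_i$ is spanned from $p_i$, and its other nodes lie outside $P$. Search it from $p_i$, and list these other nodes in preorder as $z_1,\dots,z_q$. Obtain $X_t$ from $X_{t-1}$ by adding all $T$-descendants of $z_t$ that lie outside $S_i$.

The search parent of $z_t$ lies in $X_{t-1}$. Together with $(\ast)$, this shows that every $X_t$ is spanned from the start of $Q_1$.

The complement of $X_t$ consists of $F_2$ and of those nodes $v\notin S_i\cup\{\alpha\}$ that have $\mathrm{foot}(v)\ge j$ and no ancestor among $z_1,\dots,z_t$. Such a node is reached inside the complement by following $Q_2$, then $P$, then $T$. So the complement is spanned from the start of $Q_2$.

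Since $X_q\supseteq S_{i+1}\setminus F_2$, we have $\|X_q\|>N/6$. Take the least $t$ with $\|X_t\|\ge N/6$. If $t=0$, we already know that $\|X_t\|<5N/6$. Otherwise $\|X_t\|<N/6+N/2$, because the subtree of $z_t$ has at most $N/2$ nodes. So $X_t$ and its complement form a balanced partition.

To find $t$, label each node outside $S_i\cup X_0$ with the least index of an ancestor among $z_1,\dots,z_q$, and sort by these labels. ∎

**Theorem 4 (Low-high orders, restated).** *A low-high order can be computed with polylogarithmically many queries, with high probability.*

*Proof.* By Theorem 2 and Lemma 17, it suffices to find good orders of two-rooted graphs. With at most one inner node, the only possible order is good. Otherwise, let $A\ni\alpha$ and $B\ni\beta$ be the parts given by Lemma 18. Form $H_A$ by merging $B$ into $\beta$ and deleting the arcs into $\beta$. Form $H_B$ symmetrically.

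The graph $H_A$ is two-rooted. After deleting $\beta$, all remaining nodes are reachable because $A$ is spanned from $\alpha$. For $z\in A$, take a path in $H-z$ from a root to the required node. If it meets $B$, replace everything up to its last node in $B$ by $\beta$. The same argument applies to $H_B$.

Order both graphs recursively. Then list $A$ in its order, followed by $B$ in its order. If a node of $A$ uses $\beta$ as its later in-neighbour in $H_A$, then in $H$ it has an in-neighbour in $B$, which is later. The situation for $B$ is symmetric, so the order is good.

The recursion has $O(\log n)$ levels. Every inner node belongs to one instance per level, and every arc stays with its head. Discarding instances without inner nodes, each level thus has $O(n)$ nodes and $O(m)$ arcs. Lemmas 13 and 18 now give the bound. ∎

## 5 Conclusions and future work

We adapted the remainder structure from cut paths to arbitrary paths starting in the root. Its nested sets can be computed by bisection, and its bottlenecks describe all dominators on the path (Theorem 1). As a result, dominator trees have the same parallel complexity as reachability, up to polylogarithmic factors (Theorem 2). The reduction extends to single failures and 2-edge-connected components (Theorem 3), and to low-high orders (Theorem 4).

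We do not obtain polylogarithmic depth with near-linear work in general graphs. By Theorem 2, this is possible for dominators exactly if it is possible for reachability.

Three questions remain. Can the number of queries be lowered, perhaps to $O(\log n)$? Can the reductions be made deterministic when no spanning tree is given? Can they be carried out in distributed models, where the range searches in the proof of Theorem 1 require communication?

## A Spanning forests from reachability queries

Kao and Klein [14] give reductions of this kind among reachability problems. We include a proof of the form that we need.

**Lemma 13 (Spanning forests, restated).** *With high probability, a search can be performed with $O(\log^4 n)$ queries on subgraphs of the given graph or its reverse.*

*Proof.* Discard the unreachable nodes and compute the SCCs. In each SCC that contains a source, choose one source as its *entry*. For every other SCC, choose an arc entering it, and let the head of this arc be the entry. It remains to span each SCC by a tree from its entry. At the end, we delete all chosen arcs that enter sources.

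So let $H$ be strongly connected, with $N\ge2$ nodes and entry $r$. Number its nodes arbitrarily. By binary search, find the shortest prefix of this numbering whose induced subgraph has an SCC $C$ with more than $N/2$ nodes. The last node $x$ of the prefix lies in $C$, and every SCC of $H[C]-x$ has at most $N/2$ nodes.

*Outside $C$.* If $r\in C$, put $R=\emptyset$ and $w=r$. Otherwise, let $R$ be the set reachable from $r$ in $H-C$. Choose an arc from $R$ to some $w\in C$, and search $H[R]$ from $r$ recursively.

In both cases, also search $H-R-C$ recursively. Its sources are the heads of the arcs that leave $R\cup C$, and we attach each source by one such arc. Each of these instances has fewer than $N/2$ nodes.

*Inside $C$.* Call $\{x\}$ and the SCCs of $H[C]-x$ *blocks*. Every block other than $\{x\}$ chooses an arc of $H[C]$ that leaves it. The blocks other than $\{x\}$ form an acyclic graph. So, starting from the block of $w$, the chosen arcs form a path of blocks that ends in $\{x\}$. We find it by pointer jumping and keep its arcs.

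Every block off this path keeps one arbitrary arc of $H[C]$ that enters it. By acyclicity, following the kept arcs backwards from any block leads to the path. Hence they form a tree on the blocks, rooted at the block of $w$. Span that block recursively from $w$, and every other block from the head of its kept entering arc.

All recursive instances are node-disjoint, have at most $N/2$ nodes, and can be solved simultaneously. There are $O(\log n)$ levels, each with $O(\log n)$ merged SCC computations. Fact 6 gives the bound. ∎

## B Omitted proofs

**Lemma 15 (Hierarchy of components, restated).** *With polylogarithmically many queries and with high probability, one can build a table of size $\tilde O(n)$ that returns a representative of $K_t(v)$ in $O(\log n)$ time.*

*Proof.* For an arc $e$, let $\tau(e)$ be the largest $t$ such that both ends of $e$ lie in one SCC of $G_t$. Since $G_0=G$ is strongly connected, $0\le\tau(e)<n$. Let $\Pi_t$ be the partition of $V$ into the SCCs of $G_t$ and singletons for the nodes outside $G_t$.

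We compute $\tau$ by bisection. The instance for a range $[a,b]$ consists of the arcs with $\tau(e)\in[a,b]$, with each end replaced by its part in $\Pi_{b+1}$. It has no isolated nodes. The instance for $[0,n-1]$ is $G$ itself.

If $a<b$, let $c=\lceil(a+b)/2\rceil$. Compute the SCCs of the instance, using only the arcs that belong to $G_c$. An arc of the instance has $\tau(e)\ge c$ if and only if it belongs to $G_c$ and lies inside one of these SCCs. Indeed, every arc on a cycle of $G_c$ has $\tau$-value at least $c$, so it is either in the instance or inside a contracted part. Conversely, a cycle in the restricted instance lifts to a closed walk in $G_c$.

The arcs with $\tau(e)\geq c$ form the instance for $[c,b]$. The other arcs, with the new SCCs contracted, form the instance for $[a,c-1]$.

Each arc lies in one instance per level. Every node of the instance for $[a,b]$ is a part of $\Pi_{b+1}$ that merges with another part in $\Pi_a$. So the instance has at most $2(|\Pi_{b+1}|-|\Pi_a|)$ nodes, and these bounds sum to less than $2n$ on each level. Thus $O(\log n)$ applications of Fact 6 give all values $\tau(e)$.

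Now ignore directions. The set $K_t(v)$ is the connected component of $v$ in the graph formed by the arcs with $\tau(e)\ge t$. It is therefore also the component of $v$ among the edges of weight at least $t$ in a maximum spanning tree for the weights $\tau$.

Root this tree. For every node and every $h\le\log_2 n$, store its $2^h$-th ancestor and the minimum weight on the way there. In $O(\log n)$ time, we can then find the highest ancestor of $v$ reachable over weights at least $t$. This is the required representative. ∎

**Lemma 17 (Reduction to siblings, restated).** *Given the dominator tree, one can construct two-rooted graphs with $O(n)$ nodes and $O(m)$ arcs in total, such that good orders of these graphs yield a low-high order of $G$.*

*Proof.* Let $x$ have a nonempty set $Y$ of children in the dominator tree. We define a graph $H_x$ on $Y\cup\{\alpha,\beta\}$. Consider an arc $(u,v)$ of $G$ with $v\in Y$. Then $u\in D(x)$, since otherwise $v$ could be reached without $x$.

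- If $u=x$, add the arcs $(\alpha,v)$ and $(\beta,v)$.
- Otherwise, $u\in D(y)$ for a unique $y\in Y$. If $y\ne v$, add the arc $(y,v)$.

Each arc of $G$ contributes at most two arcs, and $y$ is found with an ancestor table.

We check that $H_x$ is two-rooted. On any $s$-$v$ path with $v\in Y$, the nodes after $x$ lie in $D(x)\setminus\{x\}$, and each set $D(y)$ is entered only at $y$. So the path induces a walk to $v$ in $H_x$, which may start in either root. This handles the deletion of a root.

For $z\in Y\setminus\{v\}$, choose an $s$-$v$ path that avoids $z$. It exists because $z$ does not dominate its sibling $v$. This path avoids all of $D(z)$, so the induced walk avoids $z$.

Finally, order the children of each $x$ by a good order of $H_x$, and take the resulting preorder of the dominator tree. Suppose that $(d(v),v)$ is not an arc. Then the earlier and later in-neighbours of $v$ in $H_{d(v)}$ are siblings $y<v<y'$. They come from arcs $(u,v)$ and $(w,v)$ with $u\in D(y)$ and $w\in D(y')$. Hence $u<v<w$ and $w\notin D(v)$, as required. ∎
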